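# A short proof of smoothness for moduli spaces of special lagrangians and Kähler–Einstein structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We shall give a short proof of Goto's theorem that Kähler–Einstein structures together with a special lagrangian form a smooth Hausdorff moduli space, immersed in a relative cohomology group. We exhibit the closed SU(n) structures as a transverse intersection with a linear space, so that no obstruction theory is needed. We also determine how the result depends on the group of diffeomorphisms used.

## §0. Introduction

Let $X$ be a compact connected manifold of real dimension $2n$ and $M$ a compact connected submanifold of dimension $n$. Following Goto [5], we call a closed SU(n) structure $\Phi=(\Omega,\omega)$ a *Kähler–Einstein structure*. The submanifold $M$ is *special lagrangian* if $\operatorname{Im}\Omega$ and $\omega$ pull back to zero on it. Deformations of the complex structure alone are unobstructed by Bogomolov, Tian and Todorov [1], [16], [17], and those of $M$ alone by McLean [14]. Goto's main result [5, Theorems 4-1-5 and 4-2-8] lets $\Phi$ and $M$ vary together.

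**Theorem.** *The moduli space $\mathfrak M(X,M)$ of Kähler–Einstein structures for which $M$ is special lagrangian is a smooth Hausdorff manifold. An open ball of the cohomology group $H^1(\#_{X,M})$ gives coordinates near each point. The period map to $H^n(X,\mathbb C)\oplus H^2(X,M;\mathbb R)$ is an immersion.*

Two hypotheses that are implicit in [5] must be made explicit.

First, we divide by the isotopies of the pair $(X,M)$, or by any larger group that acts trivially on the periods. The group written in [5] is $\operatorname{Diff}_0(X)\cap\operatorname{Diff}(X,M)$, and the proof of Proposition 4-2-7 there asserts that it acts trivially on relative cohomology. This can fail, and the quotient need not even be a topological manifold (Example 5-1). Theorem 1-3 describes the quotient by every intermediate group, including this one.

Second, $M$ is connected. This is used in [5, Lemma 4-1-14] and cannot be omitted (Example 5-2).

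The proof in [5] goes through a general theory of elliptic and topological orbits, the constancy of several cohomological dimensions, slices for the diffeomorphism groups, and a distance on the quotient. In [6] the unobstructedness of $\Phi$ is proved by computing all higher obstructions and showing that a power series converges. One can also assemble a proof from the literature. One combines the Bogomolov–Tian–Todorov theorem, the stability of Kähler metrics [9], the Calabi–Yau theorem [18] and a slice theorem [4]. One then applies Marshall's version of McLean's theorem for families ([13], see [8, §2.3]) and divides by the automorphisms.

We use none of these results. Our tools are Hodge theory at one fixed structure, the implicit function theorem and elliptic regularity. As explained in [6], the difficulty is that the SU(n) structures need not meet the linear space of closed forms transversally. We replace the closed forms by a larger linear space $\mathcal B$ which they do meet transversally, and a short $L^2$ estimate shows that the intersection is unchanged. This treats integrability, the Kähler condition and the Monge–Ampère equation at once. With $M$ fixed, the special lagrangian condition is one more linear equation, and the periods serve as coordinates.

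Several ingredients are borrowed. Proving that an integrability tensor vanishes by bounding it by a small multiple of itself goes back to Kuranishi [10]. The closest version to ours uses the $L^2$ bound for $\bar\partial^*G\partial$ of Liu–Rao–Yang [11], which Liu–Zhu [12, §4] apply to extend holomorphic volume forms along a given integrable deformation. The map $F$ in section 3 is McLean's, with parameters as in [13]. The use of elliptic regularity in place of Ebin's slice theorem follows Nordström [15], and the Hausdorff argument is Ebin's [4]. We have not seen the transversality argument or the two examples elsewhere.

Section 1 contains the definitions and precise statements. Section 2 treats Kähler–Einstein structures, and section 3 adds the special lagrangian. The theorems are proved in section 4. Section 5, which the proofs do not use, gives the examples.

## §1. Moduli spaces of pairs

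### §1-1. Definitions and statements

Put $W=\Lambda^n_{\mathbb C}\oplus\Lambda^2$. Let $\mathcal A\subset W$ be the bundle of pairs which, in some real linear identification $T_xX\cong\mathbb C^n$, equal
$$\Big(dz_1\wedge\dots\wedge dz_n,\ \tfrac i2\sum dz_j\wedge d\bar z_j\Big).$$
Its fibre is $\mathrm{GL}(2n,\mathbb R)/\mathrm{SU}(n)$. A section $\Phi$ of $\mathcal A$ determines an almost complex structure and a metric $g_\Phi$. If $\Phi$ is smooth and closed, then $g_\Phi$ is Kähler and $\Phi$ is parallel.

For a pair of forms we write $\kappa(\alpha,\beta)=(\operatorname{Im}\alpha|_M,\beta|_M)$, where $|_M$ is the pull back. We give the $C^\infty$ topology to
$$\widetilde{\mathfrak M}(X)=\{\Phi\in\Gamma(\mathcal A)\mid d\Phi=0\},\qquad
\widetilde{\mathfrak M}(X,M)=\{\Phi\in\widetilde{\mathfrak M}(X)\mid\kappa\Phi=0\}.$$
Let $\operatorname{Diff}(X,M)$ be the group of diffeomorphisms preserving $M$. Let $\mathcal D$ be the normal subgroup of those isotopic to the identity within $\operatorname{Diff}(X,M)$.

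**Definition 1-1.** We set $\mathfrak M(X,M)=\widetilde{\mathfrak M}(X,M)/\mathcal D$. For $\Phi\in\widetilde{\mathfrak M}(X,M)$, let $E^1=\operatorname{End}(TX)\cdot\Phi\subset W$ be the vertical tangent bundle of $\mathcal A$ along $\Phi$, and put
$$H^1(\#_{X,M})=\frac{\{a\in\Gamma(E^1)\mid da=0,\ \kappa a=0\}}{\{L_w\Phi\mid w\in\Gamma(TX)\text{ tangent to }M\}}.$$

This is the group defined in [5], since $\kappa(i_w\Phi)=0$ exactly when $w$ is tangent to $M$ (see (3-1)).

We compute $H^*(X,M)$ from the forms that pull back to zero on $M$. The *period map* is
$$P(\Phi)=([\Omega],[\omega])\in V:=H^n(X,\mathbb C)\oplus H^2(X,M;\mathbb R).$$
It is $\mathcal D$-invariant by the homotopy formula.

**Theorem 1-2.** *$\mathfrak M(X,M)$ is a smooth Hausdorff manifold, with coordinates near $[\Phi]$ given by an open ball of $H^1(\#_{X,M})$. The map $P$ is an immersion, and in particular locally injective.*

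The period map of [5] also records $[\operatorname{Im}\Omega]\in H^n(X,M)$. It determines $P$ linearly, so it too is an immersion.

**Theorem 1-3.** *Let $\mathcal G$ be a group with $\mathcal D\subset\mathcal G\subset\operatorname{Diff}(X,M)$, and put $I(\Phi)=\{f\in\mathcal G\mid f^*\Phi=\Phi\}$. Then $I(\Phi)$ acts on $H^1(\#_{X,M})$ through a finite group, and $\widetilde{\mathfrak M}(X,M)/\mathcal G$ is a Hausdorff orbifold modelled near $[\Phi]$ on $H^1(\#_{X,M})/I(\Phi)$. If $\mathcal G$ acts trivially on $V$, all of Theorem 1-2 holds for this quotient.*

The case $\mathcal G=\operatorname{Diff}(X,M)$ is [5, Theorem 4-2-11].

### §1-2. Standard tools

Fix an integer $s\ge n+3$ and put $r=s-n/2$. The Sobolev spaces $L^2_s$ on $X$ and $L^2_r$ on $M$ embed in $C^{2,1/2}$, and smooth fibre-preserving maps act smoothly on them. By the trace theorem, restriction $L^2_k(X)\to L^2_{k-n/2}(M)$ is bounded and onto for $k>n/2$. We define $\widetilde{\mathfrak M}_s(X)$ and $\widetilde{\mathfrak M}_s(X,M)$ as above, using sections of class $L^2_s$.

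Choose an auxiliary metric on $X$ for which $M$ is totally geodesic, and write $e_v(x)=\exp_xv(x)$. The diffeomorphisms $C^1$-close to the identity are the maps $e_v$ with $v$ small in $C^1$. Such a map preserves $M$ exactly when $v$ is tangent to $M$, and then so does the isotopy $e_{tv}$. Hence $\mathcal D$ is open, and therefore closed, in $\operatorname{Diff}(X,M)$.

A *smooth family* of sections will mean one that is $C^\infty$ jointly in the parameter and the point.

**Lemma 1-4.** *Let $t\mapsto u_t$, with $u_0=0$, be a smooth map from a ball of $\mathbb R^k$ to the $C^{2,1/2}$ sections of a vector bundle over a compact manifold. Suppose that $R(t,x,u_t,\nabla u_t)=0$, where $R$ is smooth and its linearization in $u$ at $(t,u)=(0,0)$ has injective symbol. Then $u_t$ is a smooth family for small $t$.*

*Proof.* Apply the formal adjoint of that linearization to the equation. The result is a quasilinear second order system, elliptic for small $t$. Schauder theory, applied to this system and then to its successive $t$-derivatives, bounds all derivatives of $u$ locally uniformly in $t$. ∎

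**Lemma 1-5** (cf. [2], [4]). *A $C^2$ isometry between smooth metrics on $X$ is smooth. If $g_j$ and $f_j^*g_j$ converge to metrics in $C^\infty$, then a subsequence of the diffeomorphisms $f_j$ converges in $C^\infty$ to a diffeomorphism.*

*Proof.* In terms of the Christoffel symbols of the two metrics, an isometry satisfies
$$\partial_a\partial_bf^c=\Gamma_{ab}^l\,\partial_lf^c-({\Gamma'}^{c}_{lm}\circ f)\,\partial_af^l\,\partial_bf^m .$$
This gives smoothness by induction. The first derivatives of $f_j$ and $f_j^{-1}$ are bounded, so the same formula bounds all their derivatives. Now apply the Arzelà–Ascoli theorem. ∎

## §2. Kähler–Einstein structures

### §2-1. Linear theory

Fix $\Phi^0=(\Omega^0,\omega^0)\in\widetilde{\mathfrak M}(X)$. Types, norms and $E^1$ refer to $\Phi^0$.

Let $H$ be the harmonic projection and $G$ the Green operator of $\Delta_{\bar\partial}$, and put $K=\bar\partial^*G$. This operator has bidegree $(0,-1)$, gains one derivative, and has the same kernel as $\bar\partial^*$. We have $K^2=HK=0$ and $\bar\partial K+K\bar\partial=1-H$. The Kähler identities give $\partial K=-K\partial$. Hence
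$$1=H+dK+Kd,\qquad KdK=K\bar\partial K=K.\tag{2-1}$$

The algebra $\mathfrak{gl}(2n,\mathbb R)$ moves the $dz_j$ by arbitrary complex 1-forms. The stabilizer $\mathfrak{sl}(n,\mathbb C)$ of $\Omega^0$ moves $\omega^0$ by arbitrary real primitive $(1,1)$-forms. So the projection $(\alpha,\beta)\mapsto\alpha$ gives an exact sequence
$$0\to\Lambda^{1,1}_{0}\to E^1\to\Lambda^{n,0}\oplus\Lambda^{n-1,1}\to0,\tag{2-2}$$
where $\Lambda_0^{1,1}$ is the bundle of real primitive $(1,1)$-forms. It is zero if $n=1$, and otherwise
$$*\beta=-\beta\wedge(\omega^0)^{n-2}/(n-2)!\qquad(\beta\in\Lambda^{1,1}_0).\tag{2-3}$$

By the Weitzenböck formula, the Laplacian commutes with parallel bundle maps between bundles of forms (Chern [3], cf. [7, §3.5]). Let $\mathbb H$ be the space of harmonic sections of $E^1$. We apply this principle to the orthogonal projection $W\to E^1$, to a parallel right inverse of the surjection $E^1\to\Lambda^2$, and to the map $i_v\omega^0\mapsto i_v\Omega^0$. We obtain:

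- **(a)** $H$ maps sections of $E^1$ into $\mathbb H$.
- **(b)** Every real harmonic 2-form is the second component of an element of $\mathbb H$.
- **(c)** If $i_v\omega^0$ is harmonic, then $L_v\Phi^0=d\,i_v\Phi^0=0$.

Let $Z_s$ be the space of closed sections of $E^1$ of class $L^2_s$. It contains $L_v\Phi^0$ for every $v\in L^2_{s+1}(TX)$.

**Lemma 2-1.** *Every $a=(\alpha,\beta)\in Z_s$ satisfies $a=Ha+L_v\Phi^0$, where $v\in L^2_{s+1}(TX)$ is defined by $i_v\Omega^0=K\alpha$.*

*Proof.* By (2-2), $K\alpha$ has type $(n-1,0)$, so it determines a unique real vector field $v$. By (2-1) and (a), the exact form $a-Ha-L_v\Phi^0$ is a section of $E^1$ with first component zero. Its second component is primitive by (2-2), hence coclosed by (2-3). An exact coclosed form vanishes. ∎

### §2-2. A transverse intersection

We define a closed linear subspace of $L^2_s(W)$, containing all closed pairs, by
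$$\mathcal B=\{(\alpha,\beta)\mid (d\alpha)^{n,1},\ (d\alpha)^{n-1,2},\ (d\beta)^{1,2}\in\ker K\}.$$

**Lemma 2-2.** *Let $\Phi=(\Omega,\omega)\in\mathcal B$ be a section of $\mathcal A$. If $\varepsilon=\|\Phi-\Phi^0\|_{C^0}$ is small, then $d\Phi=0$.*

*Proof.* An exact form $\tau$ equals $dK\tau$ by (2-1). Taking components, we have
$$K(\tau^{p,q})=0\ \Longrightarrow\ \tau^{p,q}=\partial K(\tau^{p-1,q+1}).\tag{2-4}$$
The operator $\partial K$ is bounded on $L^2$. We apply (2-4) to $\tau=d\Omega$ and to the real form $\sigma=d\omega$. Writing $\tau'=\tau-\tau^{n,1}-\tau^{n-1,2}$, we obtain
$$\|\tau\|_{L^2}\le C\|\tau'\|_{L^2},\qquad\|\sigma\|_{L^2}\le C\|\sigma^{0,3}\|_{L^2}.\tag{2-5}$$
Here and below the constants depend only on $\Phi^0$.

Locally $\Omega=\theta_1\wedge\dots\wedge\theta_n$, so by the Leibniz rule $\tau$ has type $(n,1)+(n-1,2)$ for the almost complex structure of $\Phi$. That structure is $O(\varepsilon)$-close to the one of $\Phi^0$. Hence $|\tau'|\le C\varepsilon|\tau|$ pointwise.

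Differentiating $\omega\wedge\Omega=0$ gives $\sigma\wedge\Omega=-\omega\wedge\tau$. For small $\varepsilon$, the previous estimate and (2-5) force $\tau=0$. Therefore
$$\sigma^{0,3}\wedge\Omega^0=\sigma\wedge(\Omega^0-\Omega),$$
and so $|\sigma^{0,3}|\le C\varepsilon|\sigma|$. Now (2-5) forces $\sigma=0$. ∎

**Lemma 2-3.** *$L^2_s(W)=\mathcal B+L^2_s(E^1)$.*

*Proof.* Given $(\alpha,\beta)$, let $\alpha'$ be the part of $Kd\alpha$ of type $(n,0)+(n-1,1)$. It lies in the image of $K$, so $Kd\alpha'=\alpha'$ by (2-1). Thus $(\alpha-\alpha',0)\in\mathcal B$. Since $\alpha'$ lifts to $E^1$ by (2-2), it remains to treat pairs $(0,\beta)$.

We may change $\beta$ by real closed forms and by sections of $\Lambda_0^{1,1}$. Subtracting $2\operatorname{Re}dK(\beta^{0,2})$ replaces $\beta^{0,2}$ by $\beta^{0,2}-\bar\partial K(\beta^{0,2})$, so we may assume $K(\beta^{0,2})=0$. Solving the Poisson equation for the trace, we write
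$$\beta^{1,1}=c\,\omega^0+i\partial\bar\partial f+\beta_0$$
with $c$ constant and $\beta_0$ primitive. So we may also assume $\beta^{1,1}=0$. Then
$$K\big((d\beta)^{1,2}\big)=K\partial(\beta^{0,2})=-\partial K(\beta^{0,2})=0,$$
which means $(0,\beta)\in\mathcal B$. ∎

**Proposition 2-4.** *Near $\Phi^0$, the set $\widetilde{\mathfrak M}_s(X)$ is a Hilbert submanifold of $L^2_s(W)$, with tangent space $Z_s$ at $\Phi^0$.*

*Proof.* Near $\Phi^0$ the bundle $\mathcal A$ is a graph over $E^1$. So its $L^2_s$ sections form a Hilbert submanifold with tangent space $L^2_s(E^1)$. This meets $\mathcal B$ transversally by Lemma 2-3, and the intersection is $\widetilde{\mathfrak M}_s(X)$ by Lemma 2-2. The tangent space $\mathcal B\cap L_s^2(E^1)$ contains $Z_s$. It equals $Z_s$ because the velocity of a curve of closed forms is closed. ∎

**Proposition 2-5.** *There is a smooth family $S\subset\widetilde{\mathfrak M}(X)$ through $\Phi^0$ with tangent space $\mathbb H$.*

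*Proof.* Consider the linear map
$$(\alpha,\beta)\mapsto K(\alpha^{n-1,1})\in L^2_{s+1}(\Lambda^{n-1,0})\cap\ker H.$$
It sends $L_v\Phi^0$ to $(1-H)i_v\Omega^0$, so it is surjective on $Z_s$. By Lemma 2-1 its kernel in $Z_s$ is $\mathbb H$. Hence its zero set $S$ in $\widetilde{\mathfrak M}_s(X)$ is a manifold near $\Phi^0$ with tangent space $\mathbb H$.

The elements of $S$, written as graphs over $E^1$, solve $d\Phi=0$ and $\bar\partial^*(\Omega^{n-1,1})=0$. By Lemma 1-4 it suffices to show that the symbol of this system is injective on $E^1$. Let $(\alpha,\beta)$ lie in its kernel at a real covector $\xi\neq0$. Then $\alpha^{n-1,1}$ is killed by the wedge product with $\xi^{0,1}$ and by its adjoint, so it vanishes. Next $\xi\wedge\alpha^{n,0}=0$ gives $\alpha=0$. Thus $\beta$ is primitive and $\xi\wedge\beta=0$. By (2-3) also $\xi\wedge*\beta=0$, so $\beta=0$. ∎

## §3. Special lagrangians

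### §3-1. Linear theory

From now on $\kappa\Phi^0=0$. We orient $M$ so that $\operatorname{Re}\Omega^0|_M$ is its volume form, and denote its normal bundle by $N$.

For a vector field $v$ along $M$ put $\theta_v=(i_v\omega^0)|_M$. The map $v\mapsto\theta_v$ has kernel $TM$ and identifies $N$ with $T^*M$. A computation on $\mathbb R^n\subset\mathbb C^n$ gives McLean's identity
$$\kappa(i_v\Phi^0)=(-*\theta_v,\ \theta_v),\qquad\text{hence}\qquad\kappa(L_v\Phi^0)=(-d*\theta_v,\ d\theta_v).\tag{3-1}$$

**Lemma 3-1.** *The natural map $H^1(\#_{X,M})\to V$ is injective.*

*Proof.* Let $a=(\alpha,\beta)$ represent a class in the kernel. Then $\alpha$ is exact and $\beta=d\eta$ with $\eta|_M=0$. By Lemma 2-1, $a=L_v\Phi^0$ with $v$ smooth. The form $i_v\omega^0-\eta$ is closed. By (c) we may remove its harmonic part by changing $v$, without changing $a$. Then $\theta_v$ is exact. It is also coclosed, by (3-1) and $\kappa a=0$. So $\theta_v=0$, and $v$ is tangent to $M$. ∎

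Let $Y$ be the Hilbert space of pairs $(\mu,\lambda)\in L^2_r(M,\Lambda^n\oplus\Lambda^2)$ such that $\lambda$ is closed and $[\lambda]$ lies in the image of $H^2(X,\mathbb R)$.

**Lemma 3-2.** *The map*
$$\ell:\mathbb H\oplus L^2_{r+1}(N)\to Y,\qquad\ell(h,\nu)=\kappa h+(-d*\theta_\nu,\ d\theta_\nu)$$
*is surjective. Its kernel is finite dimensional and consists of smooth sections.*

*Proof.* By Hodge theory on $M$, the second term gives all pairs of exact forms. The element $h=(i\Omega^0,0)$ gives $(\operatorname{vol}_M,0)$, and $\operatorname{vol}_M$ spans $H^n(M)$ because $M$ is connected. The classes $[\lambda]$ are supplied by (b). The last assertion follows from the ellipticity of $d+d^*$. ∎

### §3-2. Slices

**Proposition 3-3.** *Near $\Phi^0$, the set $\widetilde{\mathfrak M}_s(X,M)$ is a Hilbert submanifold of $L^2_s(W)$, with tangent space $Z_s\cap\ker\kappa$ at $\Phi^0$.*

*Proof.* Every $\nu\in L^2_{r+1}(N)$ extends to some $v\in L^2_{s+1}(TX)$, and $\kappa(h+L_v\Phi^0)=\ell(h,\nu)$. So $\kappa:\widetilde{\mathfrak M}_s(X)\to Y$ is a submersion at $\Phi^0$ by Lemma 3-2. ∎

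By Lemma 3-1 we regard $H^1(\#_{X,M})$ as a subspace of $V$. We choose a linear projection $p$ of $V$ onto it and put
$$q(\Phi)=p\big(P(\Phi)-P(\Phi^0)\big).$$

**Proposition 3-4.** *There is a smooth family $\Phi_b\in\widetilde{\mathfrak M}(X,M)$, parametrized by a ball $B$ about $0$ in $H^1(\#_{X,M})$, with $\Phi_0=\Phi^0$ and $q(\Phi_b)=b$. Every $\Phi$ in some neighborhood of $\Phi^0$ in $\widetilde{\mathfrak M}(X,M)$ is $\mathcal D$-equivalent to some $\Phi_b$.*

*Proof.* We first construct the family. With $S$ as in Proposition 2-5, define near $(\Phi^0,0)$ the smooth map
$$F:S\times L^2_{r+1}(N)\to Y,\qquad F(\Phi,\nu)=(e_\nu^*\operatorname{Im}\Omega,\ e_\nu^*\omega).$$
It takes values in $Y$ because $e_\nu:M\to X$ is homotopic to the inclusion. Its differential at $(\Phi^0,0)$ is $\ell$. By Lemma 3-2, $F^{-1}(0)$ is locally a finite dimensional manifold with tangent space $\ker\ell$. By Lemma 1-4, the sections $\nu$ occurring in it form a smooth family.

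Extend normal fields $\nu$ linearly to vector fields $\tilde\nu$ on $X$, using a tubular neighborhood and a cut-off function. Then
$$e_{\tilde\nu}^*\Phi,\qquad(\Phi,\nu)\in F^{-1}(0),$$
is a smooth family in $\widetilde{\mathfrak M}(X,M)$. Its velocities at $\Phi^0$ are the forms $h+L_{\tilde\nu}\Phi^0$ with $(h,\nu)\in\ker\ell$.

Let $\mathcal T\subset L^2_{s+1}(TX)$ be the space of fields tangent to $M$. Given $a\in Z_s\cap\ker\kappa$, write $a=h+L_v\Phi^0$ by Lemma 2-1, and let $\nu$ be the normal part of $v$ along $M$. Then $\ell(h,\nu)=\kappa a=0$, so $\nu$ is smooth and
$$a=(h+L_{\tilde\nu}\Phi^0)+L_w\Phi^0,\qquad w=v-\tilde\nu\in\mathcal T.\tag{3-2}$$
If $a$ is smooth, so is $w$. Hence the velocities of the family span $H^1(\#_{X,M})$.

We pass to a subfamily whose tangent space maps isomorphically onto $H^1(\#_{X,M})$. This isomorphism is the differential of $q$. So $q$ can be taken as the parameter, and this gives $\Phi_b$.

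For the last assertion, consider near $(0,0)$ the map
$$\Theta:\mathcal T\times B\to\widetilde{\mathfrak M}_s(X,M),\qquad\Theta(w,b)=e_w^*\Phi_b.$$
It is smooth, since $e_w^*\Phi_b$ is pointwise a smooth function of $b$ and the 1-jet of $w$. Every velocity of the larger family differs from a velocity of $\Phi_b$ by some $L_{w'}\Phi^0$ with $w'\in\mathcal T$. So (3-2) and Proposition 3-3 show that $\Theta$ is a submersion at $(0,0)$. Hence every $\Phi$ near $\Phi^0$ equals $e_w^*\Phi_b$ with $w$ small.

If $\Phi$ is smooth, then $e_w$ is an isometry between smooth metrics. By Lemma 1-5 it is smooth, and so $e_w\in\mathcal D$. ∎

## §4. Proof of theorems

*Proof of Theorem 1-2.* The projection $\pi:\widetilde{\mathfrak M}(X,M)\to\mathfrak M(X,M)$ is open, being the quotient by a group action.

Let $U$ be an open neighborhood of $\Phi^0$ as in Proposition 3-4. Since $q$ is $\mathcal D$-invariant, each $\Phi\in U$ is equivalent to $\Phi_{q(\Phi)}$. Choose a ball $B'\subset B$ about $0$ with $\Phi_b\in U$ for all $b\in B'$, and put $U'=U\cap q^{-1}(B')$. Then
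$$q:\pi(U')\to B'\qquad\text{and}\qquad b\mapsto\pi(\Phi_b)$$
are continuous and inverse to each other. This is a chart on the open set $\pi(U')$.

The transition to another such chart $q'$ is $b\mapsto q'(\Phi_b)$. It is smooth because $q'$ is an affine function of the periods. In the chart, $P$ is the smooth map $b\mapsto P(\Phi_b)$, which is an immersion since $q(\Phi_b)=b$.

Finally, suppose $\Phi_j\to\Phi$ and $f_j^*\Phi_j\to\Phi'$ with $f_j\in\mathcal D$. By Lemma 1-5 a subsequence of $f_j$ converges to some $f$, and $\Phi'=f^*\Phi$. Since $\mathcal D$ is closed, $f\in\mathcal D$. So the equivalence relation is closed. As $\pi$ is open, the quotient is Hausdorff and second countable. ∎

*Proof of Theorem 1-3.* The discrete group $\mathcal G/\mathcal D$ acts on $\mathfrak M(X,M)$. In charts the action is $b\mapsto q'(f^*\Phi_b)$, which is smooth.

Suppose $x_j\to x$ and $\gamma_jx_j\to y$ with $\gamma_j\in\mathcal G/\mathcal D$. The families of Proposition 3-4 lift these to convergent sequences $\Phi_j$ and $f_j^*\Phi_j$, where $f_j$ represents $\gamma_j$. By Lemma 1-5 and the openness of $\mathcal D$, the sequence $\gamma_j$ has a constant subsequence. So the action is proper.

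It follows that the quotient is Hausdorff and the stabilizers are finite. Linearizing a stabilizer by the exponential map of an invariant metric, we see that the quotient is locally the tangent space modulo the stabilizer. The stabilizer of $[\Phi]$ is the image of $I(\Phi)$, and $dP$ identifies the tangent space equivariantly with $H^1(\#_{X,M})\subset V$. This gives the local model.

If $\mathcal G$ acts trivially on $V$, each stabilizer acts trivially near its fixed point. The charts and the immersion $P$ then descend to the quotient. ∎

## §5. Examples

Let $\mathcal G=\operatorname{Diff}_0(X)\cap\operatorname{Diff}(X,M)$, and put
$$Q=\operatorname{Coker}\big(H^1(X)\to H^1(M)\big)\cong\ker\big(H^2(X,M)\to H^2(X)\big).$$
If $\theta_\nu$ is harmonic, then $L_{\tilde\nu}\Phi$ defines a class in $H^1(\#_{X,M})$ whose image in $V$ is $[\theta_\nu]\in Q$. Thus $Q\subset H^1(\#_{X,M})$.

The group $\mathcal G$ acts trivially on $V/Q$, and $I(\Phi)$ acts on $H^1(\#_{X,M})$ through a finite group. So the local model in Theorem 1-3 is
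$$\mathbb R^k\times Q/I(\Phi).$$
The quotient by $\mathcal G$ is therefore a manifold with the stated coordinates wherever $I(\Phi)$ acts trivially on $Q$. The next example shows that it need not be a manifold elsewhere.

**Example 5-1.** Let $C$ be a curve of genus 2 embedded in its Jacobian $A$. Let $X\to A$ be a connected covering of degree 3 and $M$ the preimage of $C$. Since $H_1(C,\mathbb Z)\cong H_1(A,\mathbb Z)$, the curve $M$ is connected, of genus 4.

In flat complex coordinates on $X$, let $\omega_1$ be the standard Kähler form and put $\omega_2+i\omega_3=dz_1\wedge dz_2$. Then $\Phi=(\omega_1+i\omega_2,\omega_3)$ lies in $\widetilde{\mathfrak M}(X,M)$.

An element of $I(\Phi)$ is an isometry of a flat torus homotopic to the identity, hence a translation. The induced translation of $A$ preserves $C$ and has Lefschetz number $-2$ on it. It therefore has a fixed point and is trivial. Thus $I(\Phi)$ is the deck group $\mathbb Z/3$.

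The invariant part of $H^1(M)\cong\mathbb R^8$ is $H^1(C)\cong\mathbb R^4$, which is the image of $H^1(X)$. So $\mathbb Z/3$ acts on $Q\cong\mathbb R^4$ freely away from $0$. The local model is the product of $\mathbb R^k$ with the cone on the lens space $S^3/(\mathbb Z/3)$. Its local homology in degree $k+2$ at the origin is $\mathbb Z/3$. Hence $\widetilde{\mathfrak M}(X,M)/\mathcal G$ is not a topological manifold.

**Example 5-2.** We show that deformations can be obstructed if $M$ is disconnected. Let $X=\mathbb C^5/\mathbb Z[i]^5$ with its standard structure. For $\epsilon,\epsilon'=\pm1$ put $D=\operatorname{diag}(\epsilon,\epsilon,\epsilon',\epsilon',1)$. The four planes $\bar z=Dz$ project to special lagrangian tori $M_{\epsilon\epsilon'}$ of volume 1. We translate them in the direction of $\operatorname{Im}z_5$ so that they are disjoint, and let $M$ be their union.

For a complex matrix $\varphi$, the form
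$$\Omega_\varphi=\bigwedge_j\Big(dz_j+\sum_k\varphi_{jk}\,d\bar z_k\Big)$$
pulls back to $\det(1+\varphi D)\operatorname{vol}$ on $M_{\epsilon\epsilon'}$. Let $\psi$ be the matrix whose only nonzero entries are $\psi_{13}=\psi_{31}=e^{i\pi/4}$. It is symmetric with zero diagonal. Hence $a=(\frac d{dt}\big|_{t=0}\Omega_{t\psi},0)$ is a closed section of $E^1$ with $\kappa a=0$.

Suppose that a smooth curve $(\Omega(t),\omega(t))$ in $\widetilde{\mathfrak M}(X,M)$ starts at the standard structure with velocity in the class of $a$. Its metrics are Ricci-flat, so their harmonic 1-forms are parallel by Bochner's theorem. As $b_1(X)=10$, the form $\Omega(t)$ is a product of closed 1-forms. Thus $[\Omega(t)]=c(t)[\Omega_{\varphi(t)}]$, with $c(0)=1$ and $\varphi(t)=t\psi+O(t^2)$. Expanding the determinants gives
$$\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\int_{M_{\epsilon\epsilon'}}\Omega(t)=-4i\,t^2+O(t^3).$$
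The left side is real, a contradiction.
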